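# Optimal rates in the α-stable central limit theorem under sublinear expectation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Jiang and Liang proved the rate $n^{-\min(1/4,\,q/2)}$ in the $\alpha$-stable central limit theorem under sublinear expectation, where $q\le(2-\alpha)/\alpha$ measures the accuracy of the tails. We determine the optimal exponent under their assumptions, for every $\alpha\in(1,2)$ and every uncertainty set. It is $q$ if the total jump intensity is bounded away from zero, and $q/(\alpha(1+q))$ otherwise. In the first case this doubles the best known exponent and matches the classical Wasserstein rate.

## 1. Setting and results

Fix $\alpha\in(1,2)$ and a nonempty Borel set $K\subset[0,\Lambda]^2$. For $k=(k_-,k_+)$ put
$$F_k(dz)=(k_-1_{z<0}+k_+1_{z>0})|z|^{-1-\alpha}dz,\qquad \lambda=\inf_{k\in K}(k_-+k_+).$$
Let $\mathfrak P$ be the set of laws of purely discontinuous martingales $X$ with $X_0=0$ and jump compensator $F_{k_t}(dz)dt$, where $k_t$ is predictable and $K$-valued. The nonlinear stable process is $X$ under $\hat{\mathbb E}=\sup_{\mathbb P\in\mathfrak P}\mathbb E^{\mathbb P}$.

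We use two known facts ([NN]; see [HJL, Lemmas 2.8–2.9]). On bounded Lipschitz functions, $P_tf(x)=\hat{\mathbb E}f(x+X_t)$ is a semigroup, and $\hat{\mathbb E}f(X_t)=\hat{\mathbb E}f(t^{1/\alpha}X_1)$.

Let $(\mu_k)_{k\in K}$ be centered probability laws on $\mathbb R$. Write
$$\mu f(x)=\int f(x+z)\,\mu(dz),\qquad Qf=\sup_{k\in K}\mu_kf .$$
Let $\xi_1,\xi_2,\dots$ be i.i.d. in Peng's sense with $\tilde{\mathbb E}f(\xi_1)=Qf(0)$, so that $\tilde{\mathbb E}f(\xi_1+\dots+\xi_n)=Q^nf(0)$. We study
$$D_n=\sup_\phi\Big|\tilde{\mathbb E}\,\phi\Big(\frac{\xi_1+\dots+\xi_n}{n^{1/\alpha}}\Big)-\hat{\mathbb E}\,\phi(X_1)\Big|,$$
where $\phi$ ranges over bounded 1-Lipschitz functions. Define the tail defects
$$b_{\mu,k}(z)=\Big|\mu(z,\infty)-\frac{k_+}{\alpha z^\alpha}\Big|+\Big|\mu(-\infty,-z)-\frac{k_-}{\alpha z^\alpha}\Big|,\qquad \omega_{\mu,k}(y)=\int_y^\infty b_{\mu,k}(z)\,dz,$$
and write $b_k,\omega_k$ when $\mu=\mu_k$.

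### Previous results

Bayraktar and Munk [BM] proved the limit theorem. Hu, Jiang and Liang [HJL] obtained a rate under three assumptions. Their (A1) requires centering and $C^1$ tail remainders, and (A2) bounds the integrals of these remainders. After a change of variables, (A3) says that for some $q>0$, uniformly in $k\in K$ and $y>1$,
$$y^\alpha b_k(y)+y^{\alpha-1}\omega_k(y)+y^{\alpha-2}\int_0^y z\,b_k(z)\,dz\le Cy^{-\alpha q}.\tag{A3}$$
Unless $K=\{0\}$ and $\mu_0=\delta_0$, the third term forces
$$q\le q_*:=\frac{2-\alpha}{\alpha},$$
which we assume from now on. Theorem 3.4 of [HJL] then reads $D_n\le Cn^{-\min(1/4,\,q/2)}$.

Jiang [J, Theorem 4.1] proved a general error bound with better time regularity. Combined with the consistency estimate [HJL, Proposition 5.7], it gives $D_n\le Cn^{-q/2}$. To my knowledge this is the best previous bound under (A1)–(A3). More general frameworks are treated in [BJKL, JHL]. These works use Krylov's mollification method [Kr]. Here that method balances a smoothing error $\varepsilon$ against a consistency error of order at least $n^{-q_*}/\varepsilon$, so it stops at $n^{-q_*/2}$.

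Without uncertainty, the rate $n^{-q_*}$ for Pareto tails is known [X, CNX]. For Peng's Gaussian limit theorem with positive lower variance, Song [S] recently reached the classical rate up to a logarithm, using regularity specific to the $G$-heat equation.

### New results

Besides centering, we assume only that for some $A<\infty$ and $\gamma\in(0,1]$,
$$\sup_{k\in K}\omega_k(y)\le Ay^{1-\alpha-\gamma}\qquad(y\ge1).\tag{H}$$
This follows from (A3) with $\gamma=\alpha q$. It requires no smoothness and allows lattice laws. For $R\ge1$ put
$$J(R)=1+\sup_k\int_1^R\omega_k(y)\,dy,\qquad I(R)=1+\int_1^R\sup_k\omega_k(y)\,dy .$$

**Theorem 1.** Assume (H).

(a) For all $n\ge1$ and $R\ge1$, $\;D_n\le Cn^{-1/\alpha}\big(R+nJ(R)/R\big)$.

(b) If $\lambda>0$, then for all $n\ge1$,
$$D_n\le C\,n^{-(2-\alpha)/\alpha}\,I(n^{1/\alpha}).$$

The constants depend only on $\alpha,\Lambda,A,\gamma$, and in (b) also on $\lambda$.

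**Corollary 2.** Assume (A3).

(a) For every $K$, $\;D_n\le Cn^{-q/(\alpha(1+q))}$.

(b) Let $\lambda>0$. If $q<q_*$, then $D_n\le Cn^{-q}$. If $q=q_*$, then $D_n\le Cn^{-q_*}\log(n+1)$, and the logarithm can be dropped when $I(\infty)<\infty$.

The condition $\lambda>0$ is a standing assumption in [J, JHL]. When $q=q_*$, the condition $I(\infty)<\infty$ holds for finite $K$ and in Examples 4.1 and 4.2(3) of [HJL]. I do not settle whether the logarithm can be dropped without it.

**Theorem 3.** Suppose that $\sup_kb_k(z)\le Cz^{-r}$ for $z\ge1$, where $r>\alpha$. Then $D_n$ is at most of the following order.

| | $\lambda>0$ | $\lambda=0$ |
|---|---|---|
| $\alpha<r<2$ | $n^{1-r/\alpha}$ | $n^{1/r-1/\alpha}$ |
| $r=2$ | $n^{1-2/\alpha}\log n$ | $n^{1/2-1/\alpha}\sqrt{\log n}$ |
| $r>2$ | $n^{1-2/\alpha}$ | $n^{1/2-1/\alpha}$ |

Conversely, for every $K$ and every $r\in(\alpha,1+\alpha]$ there are laws $\mu_k$ with this tail bound for which $D_n$ has exactly the tabulated order. They satisfy (A1)–(A3) with $q=r/\alpha-1$ if $r<2$, and with $q=q_*$ if $r>2$.

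Thus the exponent in Corollary 2(a) is optimal for every $K$ with $\lambda=0$, and the exponent in Corollary 2(b) is optimal for every $K$ with $\lambda>0$. For example, take Pareto tails, $\alpha=6/5$ and $\lambda>0$. The bounds from [HJL] and [J] are $n^{-1/4}$ and $n^{-1/3}$, and ours is $n^{-2/3}$.

### Method

The main result is Theorem 1(b). Its proof has three steps.

1. We dominate the one-step error, in convex order, by an independent noise that does not depend on the control.
2. We prove a lower bound on second derivatives. With step 1, this gives the optimal rate for spatial averages of the error.
3. Large jumps turn the averaged bound into a uniform one.

The use of one-sided second derivative bounds to get sharp averaged errors is inspired by Lin and Tadmor [LT]. Semiconvexity for continuous nonlocal equations was proved by Bernstein's technique in [CDV, RTW]. Our discrete estimate is proved directly and is closer in spirit to the nonlinear maximum principle of [CV].

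Below, $\|\cdot\|$ is the supremum norm and $\rho$ is a fixed smooth even probability density supported in $[-1,1]$.

## 2. The limit as a second discrete scheme

By Fubini's theorem,
$$\omega_{\mu,k}(y)=\sup\Big\{\Big|\int g\,d\mu-\int g\,dF_k\Big|:\ g\text{ bounded, 1-Lipschitz, }g=0\text{ on }[-y,y]\Big\}.\tag{1}$$

**Lemma 4.** Let $\nu$ be the law of $X_1$ under $\mathbb P\in\mathfrak P$, and let $\bar k=\mathbb E\int_0^1k_t\,dt\in\operatorname{conv}K$. Then $\omega_{\nu,\bar k}(y)\le Cy^{-\alpha}$ for $y\ge1$.

*Proof.* Put $\mathcal L_kg(x)=\int\big(g(x+z)-g(x)-zg'(x)\big)F_k(dz)$. For $g\in C_b^2$ we have $\|\mathcal L_kg\|\le C(\|g'\|+\|g''\|)$, and Itô's formula gives
$$\mathbb Eg(X_t)=g(0)+\mathbb E\int_0^t\mathcal L_{k_s}g(X_s)\,ds.\tag{2}$$
Take a smooth $g_0\ge0$ with $g_0(0)=0$ and $g_0=1$ outside $(-1,1)$. Since $\mathcal L_k[g_0(\cdot/y)]=y^{-\alpha}(\mathcal L_kg_0)(\cdot/y)$, we get
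$$\mathbb P(|X_t|\ge y)\le Cy^{-\alpha},\qquad \mathbb E|X_t|\le C\qquad(t\le1).\tag{3}$$
This proves the lemma for $1\le y\le4$.

Let $y>4$, let $g$ be as in (1), and put $h=\rho*g$. Then $|h-g|\le1_{|z|\ge y-1}$, so replacing $g$ by $h$ changes each integral in (1) by at most $Cy^{-\alpha}$. We have $\|\mathcal L_kh\|\le C$, and $h=0$ on $[-3y/4,3y/4]$. For $|x|\le y/2$ it follows that
$$\mathcal L_kh(x)=\int_{|z|\ge y/4}h(x+z)F_k(dz),\qquad |\mathcal L_kh(x)-\mathcal L_kh(0)|\le C|x|y^{-\alpha}.$$
By (2) and (3),
$$\Big|\mathbb Eh(X_1)-\int h\,dF_{\bar k}\Big|\le\mathbb E\int_0^1|\mathcal L_{k_s}h(X_s)-\mathcal L_{k_s}h(0)|\,ds\le Cy^{-\alpha}.\qquad\square$$

Let $\mathcal M$ be the set of finite mixtures of the laws $\mu_k$, and $\mathcal N$ the set of finite mixtures of the laws in Lemma 4. Label each mixture by the corresponding average of the vectors $k$ or $\bar k$. Then
$$Qf=\sup_{\mu\in\mathcal M}\mu f,\qquad Pf:=P_1f=\sup_{\nu\in\mathcal N}\nu f .$$
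Call two laws, one from each family, *partners* if they have the same label. Constant controls are allowed, so every point of $\operatorname{conv}K$ is a label in both families. Hence every law has a partner.

The quantity $\omega_{\mu,k}$ is jointly convex in $(\mu,k)$. So Lemma 4 holds throughout $\mathcal N$. Also, every $\mu\in\mathcal M\cup\mathcal N$ with label $k$ is centered and satisfies
$$\int|z|\,d\mu\le M,\qquad \omega_{\mu,k}(y)\le Cy^{1-\alpha-\gamma}\quad(y\ge1),\tag{4}$$
with a constant $M\ge1$.

For centered laws $\mu,\nu$ define
$$c_\mu(y)=\int(z-y)^+\mu(dz),\qquad d_{\mu,\nu}(y)=\int_{|z|>y}|\mu(z,\infty)-\nu(z,\infty)|\,dz .$$
Partners satisfy $d_{\mu,\nu}\le2M$, and $d_{\mu,\nu}(y)\le\omega_{\mu,k}(y)+\omega_{\nu,k}(y)$ for $y\geq 1$. Let $w$ be the supremum of $d_{\mu,\nu}$ over all pairs of partners. It is nonincreasing and tends to zero. For partners $\mu,\nu$ and $R\ge1$,
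$$\int_0^Rd_{\mu,\nu}\le CJ(R),\qquad \int_0^Rw\le CI(R).\tag{5}$$

From now on $(U,\bar U)$ denotes either $(Q,P)$ or $(P,Q)$. Both operators are monotone, commute with translations and with adding constants, and preserve 1-Lipschitz functions. If $S$ is convolution with an integrable probability law, then $\mu Sf=S\mu f\le SUf$ for each $\mu$ in the family of $U$. Hence
$$USf\le SUf.\tag{6}$$

Let $T_\ell(y)=\ell^{-2}(\ell-|y|)^+$, a probability density, and put
$$\Delta_\ell f(x)=\frac{f(x+\ell)+f(x-\ell)-2f(x)}{\ell^2}=T_\ell*f''(x).$$
Choosing $\mu$ nearly optimal at the middle point $x$ gives
$$\Delta_\ell Uf(x)\ge\inf_\mu\mu(\Delta_\ell f)(x),\tag{7}$$
where $\mu$ ranges over the family of $U$.

Finally, put $e_n=\sup_\phi\|Q^n\phi-P^n\phi\|$, over bounded 1-Lipschitz $\phi$. Clearly $e_n\le2Mn$. By scaling and translation invariance,
$$D_n=n^{-1/\alpha}e_n.\tag{8}$$

## 3. One-step comparison

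**Lemma 5.** Let $\mu,\nu$ be centered laws, let $f\in C^2$ be 1-Lipschitz, and let $B,R>0$. Then $|c_\mu(y)-c_\nu(y)|\le d_{\mu,\nu}(|y|)$. Moreover,
$$\nu f\le\mu f+\frac{B+2}{R}\int_0^Rd_{\mu,\nu}$$
in each of the following cases:

(i) $|f''|\le B/R$;

(ii) $f''\ge-B/R$ and $c_\mu\ge c_\nu$.

*Proof.* The function $V=c_\mu-c_\nu$ vanishes at $\pm\infty$, and $V'(y)=\nu(y,\infty)-\mu(y,\infty)$ a.e. Thus $|V(y)|+|V(-y)|\le d_{\mu,\nu}(y)$ for $y\ge0$. Integrating by parts on $[-R,R]$,
$$\mu f(x)-\nu f(x)=-\int f'(x+y)V'(y)\,dy\ge\int_{-R}^Rf''(x+y)V(y)\,dy-2d_{\mu,\nu}(R).$$
In both cases the last integral is at least $-(B/R)\int_0^Rd_{\mu,\nu}$. By monotonicity, $d_{\mu,\nu}(R)\le R^{-1}\int_0^Rd_{\mu,\nu}$. $\square$

**Proof of Theorem 1(a).** We use Krylov's mollification, in space only. Put $\rho_R=R^{-1}\rho(\cdot/R)$ and $f_i=\rho_R*U^i\phi$. Then $\|f_i-U^i\phi\|\le R$ and $\|f_i''\|\le C/R$. Lemma 5(i), applied to partners, together with (5) and (6), gives
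$$\bar Uf_i\le Uf_i+CJ(R)/R\le f_{i+1}+CJ(R)/R.$$
Iterating, $\bar U^n\phi\le U^n\phi+2R+CnJ(R)/R$. Use both choices of $(U,\bar U)$, and then (8). $\square$

The next lemma provides a single noise that puts every pair of partners in case (ii).

**Lemma 6.** There is a symmetric random variable $Z=Z_0+N$, with $N$ standard normal and independent of $Z_0$, and with $\mathbb E|Z|\le C$, such that $Sf(x)=\mathbb Ef(x+Z)$ has the following properties. For 1-Lipschitz $f\in C^2$ and $R\ge1$,
$$|f''|\le B/R\ \Longrightarrow\ \|Sf-f\|\le C(B+2)I(R)/R,\tag{9}$$
$$f''\ge-B/R\ \Longrightarrow\ \bar Uf\le SUf+C(B+2)I(R)/R.\tag{10}$$

*Proof.* Let $\bar w(y)=2M$ for $0\le y\le4M$, and $\bar w(y)=w(y-M)$ for $y>4M$. This function is nonincreasing and tends to zero. Put $s_j=2^{j+2}M$, and for $j\ge1$ put $a_j=\bar w(s_{j-1})-\bar w(s_j)$.

For $j\geq1$, let $Z_0$ take each of the values $\pm2s_j$ with probability $a_j/s_j$. These probabilities sum to at most $1/2$; put the remaining mass at $0$. For $y\ge0$,
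$$\bar w(y)\le\sum_{s_j\ge y}a_j\le\mathbb E(Z_0-y)^+=\sum_ja_j\Big(2-\frac y{s_j}\Big)^+\le2\sum_{s_j>y/2}a_j\le2\bar w(y/4).$$
The function $\Omega(y)=\mathbb E(Z-y)^+$ is convex and nonincreasing. By Jensen's inequality and subadditivity of the positive part,
$$\bar w(y)\le\Omega(y)\le2\bar w(y/8)+\mathbb E(N-y/2)^+ .$$
With (5), this gives
$$\Omega(y+M)\ge w(y),\qquad\Omega(0)\le C,\qquad\int_0^R\Omega\le CI(R).$$
Let $\zeta$ be the law of $Z$. Since $d_{\zeta,\delta_0}=2\Omega$, Lemma 5(i) gives (9).

Now let $\nu$ belong to the family of $\bar U$, let $\mu$ be a partner, and let $W$ have law $\mu$. Symmetry gives $c_\zeta(y)=(-y)^++\Omega(|y|)$. Hence, by Jensen's inequality,
$$c_{\mu*\zeta}(y)-c_\mu(y)=\mathbb E\,\Omega(|y-W|)\ge\Omega(|y|+\mathbb E|W|).\tag{11}$$
The right side is at least $w(|y|)\ge c_\nu(y)-c_\mu(y)$. Thus $c_{\mu*\zeta}\ge c_\nu$.

Differentiating the identity in (11), and using $\min(|y|,R)\le\min(|y-W|,R)+|W|$, we obtain
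$$\int_0^Rd_{\mu*\zeta,\mu}\le\mathbb E\int\min(|y|,R)\,\big|\Omega'(|y-W|)\big|\,dy\le2\int_0^R\Omega+2M\Omega(0).$$
So $\int_0^Rd_{\mu*\zeta,\nu}\le CI(R)$. Lemma 5(ii) gives $\nu f\le\mu Sf+C(B+2)I(R)/R$, and (6) gives (10). $\square$

## 4. Semiconvexity

In Sections 4 and 5 we assume $\lambda>0$, and $S$ is the operator of Lemma 6.

**Proposition 7.** Let $\phi$ be bounded and 1-Lipschitz. Put $f_0=S\phi$ and $f_{i+1}=SUf_i$. Then each $f_i$ is smooth and 1-Lipschitz, and
$$f_i''\ge-C(i+1)^{-1/\alpha}.$$

The laws $\mu$ may be singular, so a single large jump need not smooth anything. We will instead pass a lower bound down through a sequence of scales, with summable losses.

Let $k\in\operatorname{conv}K$ and $L\ge1$. One of $k_\pm$ is at least $\lambda/2$. Put $a=2L$ if $k_+\ge\lambda/2$, and $a=-2L$ otherwise. With $c_0=\lambda/108$, define a continuous function $\chi$, supported in $[a-L,a+L]$, by
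$$\chi(z)F_k(dz)=p\,T_L(z-a)\,dz,\qquad p=c_0L^{-\alpha}.\tag{12}$$
Then $0\le\chi\le1/2$ and $\operatorname{Lip}\chi\le C_1/L$.

**Lemma 8.** Let $\theta=\gamma/3$. There are constants $C_0,L_*$ with the following property. Let $L\ge L_*$, $\ell=L^{1-\theta}$ and $\varepsilon=C_0L^{-\theta}$. For every $\mu\in\mathcal M\cup\mathcal N$ with label $k$ there is a measure $0\le\eta\le\mu$ such that
$$\eta(\mathbb R)\le(1+\varepsilon)p,\qquad T_\ell*\eta\ge(1-\varepsilon)\,p\,T_L(\cdot-a).$$

*Proof.* By reflection we may assume $a=2L$. Take $L_*\ge4$ so large that $\ell\le L/2$ and $C_1\ell/L\le1/2$. Put
$$\bar\chi=\chi+C_1(\ell/L)1_{[L/2,\infty)}\le1,\qquad\eta=\bar\chi\,\mu .$$
Apply (1) and (4) to $\chi$ and to $\min((z-L/4)^+,L/4)$. This gives $\int\chi\,d\mu\le p+CL^{-\alpha-\gamma}$ and $\mu[L/2,\infty)\le CL^{-\alpha}$. The bound on $\eta(\mathbb R)$ follows.

The second inequality needs proof only at points $y\in[L,3L]$. There $\bar\chi(z)\ge\chi(y)$ whenever $|z-y|\le\ell$, so
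$$T_\ell*\eta(y)\ge\chi(y)\,T_\ell*\mu(y).$$
The function $T_\ell(y-\cdot)$ is $\ell^{-2}$-Lipschitz and vanishes on $[-L/2,L/2]$. By (1), (4) and convexity of $z^{-1-\alpha}$,
$$T_\ell*\mu(y)\ge k_+y^{-1-\alpha}-C\ell^{-2}L^{1-\alpha-\gamma}\ge(1-CL^{-\theta})\,k_+y^{-1-\alpha}.$$
Now use (12). $\square$

*Proof of Proposition 7.* The Gaussian factor in $S$ makes each $f_i$ smooth and gives $|f_0''|\le1$. By (7), a bound $f_i''\ge-m$ persists at all later times. We prove the following claim, with a constant $\kappa\in(0,1)$.

**Claim.** If $f_{i_0}''\ge-m$ with $0<m\le1$, then $f_i''\ge-(1-\kappa)m$ for some $i$ with $i_0<i\le i_0+Cm^{-\alpha}$.

Enlarge $L_*$ so that
$$L_*^\theta\ge2,\qquad 2c_0L_*^{-\alpha}\le1,\qquad \frac{C_0L_*^{-\theta}}{1-2^{-\theta}}\le\frac14 .$$
For $i\ge i_0$ put $\sigma_i=f_i''+m\ge0$ and $h_\ell(i)=\inf_xT_\ell*\sigma_i(x)\geq0$.

*Passing down one scale.* Let $L,\ell,p,\varepsilon$ be as in Lemma 8. Splitting $\mu=(\mu-\eta)+\eta$,
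$$\mu(T_\ell*\sigma_i)(x)\ge(1-\eta(\mathbb R))\,h_\ell(i)+\int\sigma_i(x+y)\,(T_\ell*\eta)(y)\,dy .$$
Since $\sigma_i\ge0$, Lemma 8 and (7) give
$$h_\ell(i+1)\ge\big(1-(1+\varepsilon)p\big)h_\ell(i)+(1-\varepsilon)p\,h_L(i).$$
Consequently, if $h_L(i)\ge h\geq0$ for all $i\ge i_1$, then
$$h_\ell(i)\ge(1-2\varepsilon)(1-e^{-pt})\,h\qquad\text{for all }i\ge i_1+t.\tag{13}$$

*Iterating over scales.* Start with $L_0=4/m$. Since $|\Delta_{L_0}f_i|\le2/L_0$, we have $h_{L_0}(i)\ge m/2$ for all $i\ge i_0$. Put $L_{j+1}=L_j^{1-\theta}$, and let $j_*\ge0$ be the first index with $L_{j_*}<L_*$. Then $L_{j_*}\ge1$, and $L_{j+1}\le L_j/2$ for $j<j_*$.

For $j<j_*$, let $p_j,\varepsilon_j$ correspond to $L_j$, and put $t_j=\lceil(j+2)/p_j\rceil$. Then
$$\sum_{j<j_*}\varepsilon_j\le\frac14,\qquad\sum_{j<j_*}e^{-p_jt_j}\le\frac14,\qquad t:=\sum_{j<j_*}t_j\le C\sum_{j\geq0}(j+2)2^{-j\alpha}L_0^\alpha\le Cm^{-\alpha}.$$
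Apply (13) successively. The product of the factors is at least $1-\frac12-\frac14$, so $h_{L_{j_*}}(i_0+t)\ge m/8$.

*The last scale.* By (7), the distribution $\tilde\sigma=(Uf_{i_0+t})''+m$ is a nonnegative measure, and $T_{L_{j_*}}*\tilde\sigma\ge m/8$. The standard normal density $\varphi$ satisfies $\varphi\ge\varphi(L_*)T_{L_{j_*}}$. Therefore
$$f_{i_0+t+1}''+m=S\tilde\sigma\ge\varphi(L_*)\,m/8 .$$
This proves the claim with $\kappa=\varphi(L_*)/8$.

Apply the claim repeatedly, starting from $m=1$. For each $l$, the bound $f_i''\ge-(1-\kappa)^l$ holds from a time at most $C\sum_{j<l}(1-\kappa)^{-j\alpha}\le C(1-\kappa)^{-l\alpha}$. This gives the proposition. $\square$

## 5. Proof of Theorem 1(b)

Put $G_n=n^{1-1/\alpha}I(n^{1/\alpha})\ge1$. By (8), we must show that $e_n\le CG_n$.

**Step 1: the averaged error.** Let $f_i$ be as in Proposition 7. By (10) with $R=(i+1)^{1/\alpha}$,
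$$\bar Uf_i\le f_{i+1}+C(i+1)^{-1/\alpha}I(n^{1/\alpha})\qquad(0\le i<n).$$
Since $\alpha>1$, these errors sum to at most $CG_n$. Also $\|f_0-\phi\|\le C$, and $f_n\le S^{n+1}U^n\phi$ by (6). Hence
$$\bar U^n\phi\le S^{n+1}U^n\phi+CG_n.\tag{14}$$
For $R\ge1$, the function $h=T_R*U^n\phi$ is $C^2$ and 1-Lipschitz, with $|h''|\le2/R$. By (9),
$$\|S^{n+1}h-h\|\le(n+1)\|Sh-h\|\le CnI(R)/R .$$
Convolve (14) with $T_R$ and use both choices of $(U,\bar U)$. For every bounded 1-Lipschitz $\phi$ we get
$$\|T_R*(Q^n\phi-P^n\phi)\|\le CG_n+CnI(R)/R.\tag{15}$$

**Step 2: a contraction.** There is $R_*\geq1$ such that, for $R\ge R_*$, we have $p=c_0R^{-\alpha}\le1$ and
$$\|\nu v\|\le(1-p/2)\|v\|+p\big(\|T_R*v\|+C\big)\tag{16}$$
for all $\nu\in\mathcal N$ and all bounded 2-Lipschitz $v$.

To see this, take $\chi$ from (12), with $L=R$ and $k$ the label of $\nu$. Fix $x$ and put $g(z)=(\|v\|-v(x+z))\chi(z)$. This function vanishes on $[-R,R]$, and $\operatorname{Lip}g\le C(1+\|v\|/R)$. By (1), Lemma 4 and (12),
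$$\|v\|-\nu v(x)\ge\int g\,d\nu\ge p\big(\|v\|-\|T_R*v\|\big)-Cp\,(1+\|v\|/R).$$
Choose $R_*$ with $C/R_*\le1/2$. Applying the same argument to $-v$ gives (16).

**Step 3: induction on $n$.** Let $\delta\in(0,1]$, to be chosen below. Suppose that $n\ge2$ and $R:=\delta n^{1/\alpha}\ge R_*$. Put $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$. For $0\le i\le n_1$ define
$$v_i=P^iQ^{n_2}\phi-P^{i+n_2}\phi=(P^i-Q^i)(Q^{n_2}\phi)+(Q^{i+n_2}-P^{i+n_2})\phi .$$
The second expression and (15) give $\|T_R*v_i\|\le C\delta^{-1}G_n$. The first shows that $v_i$ is 2-Lipschitz, that $\|v_0\|\le e_{n_2}$, and that $\|v_{i+1}\|\le\sup_{\nu\in\mathcal N}\|\nu v_i\|$. Iterating (16), and using $n_1\ge n/3$,
$$\|v_{n_1}\|\le\exp(-c_0\delta^{-\alpha}/6)\,e_{n_2}+C\delta^{-1}G_n .$$
Since $Q^n\phi-P^n\phi=(Q^{n_1}-P^{n_1})(Q^{n_2}\phi)+v_{n_1}$, we obtain
$$e_n\le e_{n_1}+\exp(-c_0\delta^{-\alpha}/6)\,e_{n_2}+C\delta^{-1}G_n .$$
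Because $I$ is nondecreasing, $G_{n_1}\le2^{1/\alpha-1}G_n$ and $G_{n_2}\le G_n$. Fix $\delta$ so small that
$$\vartheta:=2^{1/\alpha-1}+\exp(-c_0\delta^{-\alpha}/6)<1 .$$
For all $n$ above a fixed threshold,
$$e_n/G_n\le\vartheta\max_{1\le j<n}(e_j/G_j)+C .$$
Below the threshold, use $e_n\le2Mn$. By induction $e_n/G_n$ is bounded. $\square$

**Proof of Corollary 2.** Put $r=\alpha(1+q)\le2$. By (A3), $\omega_k(y)\le Cy^{1-r}$ and
$$\int_1^R\omega_k\le\int_0^Rz\,b_k(z)\,dz+R\,\omega_k(R)\le CR^{2-r}.$$
Part (a) follows from Theorem 1(a) with $R=n^{1/r}$. For part (b), use Theorem 1(b). We have $I(R)\le CR^{2-r}$ if $r<2$, and $I(R)\le C(1+\log R)$ if $r=2$. $\square$

## 6. Proof of Theorem 3

In the three cases $r<2$, $r=2$, $r>2$, put respectively
$$\Phi(R)=R^{2-r},\ \ 1+\log R,\ \ 1,\qquad\qquad R_n=n^{1/r},\ \ \sqrt{n\log n},\ \ \sqrt n .$$
Then $n\Phi(R_n)\asymp R_n^2$. The two columns of the table have orders $n^{1-2/\alpha}\Phi(n^{1/\alpha})$ and $n^{-1/\alpha}R_n$.

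The tail bound implies (H) and $J\le I\le C\Phi$. So the upper bounds follow from Theorem 1. For the lower bounds, fix $r\in(\alpha,1+\alpha]$.

### The laws

Let $Y,Y'$ be centered stable variables with Lévy measure $F_{(0,1)}$. Their density is bounded and equals
$$|z|^{-1-\alpha}1_{z>0}+O(|z|^{-1-2\alpha});$$
see [Z, §2.5]. Let $\Xi,\Xi'$ have density $\frac r2(1+|z|)^{-1-r}$, so that $\mathbb E[\Xi^2;|\Xi|\le R]\asymp\Phi(R)$ for $R\geq1$. Take all four variables independent. The variable $Y_k=k_+^{1/\alpha}Y-k_-^{1/\alpha}Y'$ has the law of $X_1$ under the constant control $k$. Define
$$\mu_k=\operatorname{Law}(Y_k+a\Xi'+\Xi),$$
where the constant $a\ge1$ is chosen below.

To check the tails, suppose that $W_1,W_2$ are independent, satisfy $\mathbb E|W_i|\le C$, and have densities at most $C|z|^{-1-\alpha}$ on $\mathbb R\setminus\{0\}$. Their sum has the same properties with a larger constant, because one summand has modulus at least $|W_1+W_2|/2$.

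For $z\ge1$, split $\{W_1+W_2>z\}$ into three disjoint parts: $W_2\le z/2$; $W_1\le z/2$; and both variables greater than $z/2$. The first part has probability
$$\mathbb P(W_1>z)+O(z^{-1-\alpha}\mathbb E|W_2|)+O(z^{-2\alpha}).$$
The second is symmetric, and the third has probability $O(z^{-2\alpha})$. So right tails add up to an error $O(z^{-1-\alpha})$, and likewise left tails.

Applying this three times gives $b_k(z)\le Cz^{-r}$ for $z\ge1$, uniformly in $k$. Trivially $b_k(z)\le Cz^{-\alpha}$ for $z\le1$. These bounds give (A2) and (A3) with the stated $q$. Each $\mu_k$ is centered and has a continuous density, which gives (A1).

### Unbounded test functions

The bound $|Q^n\phi(0)-P^n\phi(0)|\le e_n$ also holds for unbounded 1-Lipschitz $\phi$ with $\phi(0)=0$. Indeed, truncating at $\pm L$ changes $\phi$ by at most $(|x|-L)^+$. This changes $U^n\phi(0)$ by at most $n\sup_\mu\int(|z|-L/n)^+d\mu$, which tends to zero as $L\to\infty$ by (4).

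In the rest of this section, $Sf(x)=\mathbb Ef(x+\Xi)$ and $n$ is large.

### The case $\lambda=0$

Take $\phi(x)=-|x|$. For 1-Lipschitz $f$ we have $Pf\ge f-\inf_k\mathbb E|Y_k|=f$, so $P^n\phi(0)\ge0$. For concave $f$, Jensen's inequality gives $Qf\le Sf$, and $Sf$ is again concave. Hence $Q^n\phi\le S^n\phi$.

Let $\Sigma_n$ be a sum of $n$ classically independent copies of $\Xi$. Then
$$e_n\ge\mathbb E|\Sigma_n|\ge R_n\,\mathbb E\big(1-\cos(\Sigma_n/R_n)\big)=R_n\Big(1-\big(\mathbb E\cos(\Xi/R_n)\big)^n\Big).$$
Here $0\le\mathbb E\cos(\Xi/R_n)\le1-c\Phi(R_n)/R_n^2\le1-c'/n$. Thus $e_n\ge cR_n$, which gives the second column by (8).

### The case $\lambda>0$

Each $\nu\in\mathcal N$ has the same label as some finite mixture $\nu'$ of the laws of the $Y_k$. By Lemma 4, $d_{\nu,\nu'}(y)\le C(1+y)^{-\alpha}$ and $\int|z|\,d\nu'\le C$, with constants independent of $a$. On the other hand, for $y\ge0$,
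$$\mathbb E(a\Xi'-y)^+=\frac{a}{2(r-1)}(1+y/a)^{1-r}\ge\frac a4(1+y)^{-\alpha}.$$
Apply (11) with $a\Xi'$ in place of $Z$. For a sufficiently large fixed $a$, it gives $c_{\nu'*\operatorname{Law}(a\Xi')}\ge c_\nu$ for every $\nu$. For centered laws this inequality is the convex order. Hence
$$Qf\ge PSf\qquad\text{for all convex Lipschitz }f.\tag{17}$$

For $H\ge2$, let $\phi$ be even, with $\phi(0)=0$ and $\phi''=H^{-1}1_{[-H,H]}$. It is convex and 1-Lipschitz, and so are $Q^i\phi$ and $f_i:=P^i\phi$.

Fix a smooth $\psi_0$ supported in $[-1/2,1/2]$, with $0\le\psi_0\le1$ and $\psi_0(0)=1$. Put $\psi=\psi_0(\cdot/H)$. By (2), $\|\nu\psi-\psi\|\le CH^{-\alpha}$ for $\nu\in\mathcal N$. By symmetry of $\Xi$,
$$\|S\psi-\psi\|\le C\,\mathbb E\min(\Xi^2/H^2,1)\le CH^{-\alpha}\mathbb E|\Xi|^\alpha .$$
So both norms are at most $\tau:=C_2H^{-\alpha}$.

For $\ell\le H/2$ we have $\Delta_\ell\phi\ge\psi/H$. By (7) and induction, $\Delta_\ell f_i\ge(\psi-i\tau)/H$. For larger $\ell$, convexity gives $\Delta_\ell f_i\ge0$. Therefore
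$$Sf_i-f_i=\tfrac12\mathbb E\big[\Xi^2\Delta_{|\Xi|}f_i\big]\ge g\,(\psi-i\tau),\qquad g:=\frac{\mathbb E[\Xi^2;|\Xi|\le H/2]}{2H}.$$

We show by induction that
$$Q^i\phi\ge f_i+ig\psi-2i^2g\tau .$$
This is clear for $i=0$. If it holds for $i$, then (17) gives
$$\begin{aligned}Q^{i+1}\phi&\ge P\big(f_i+(i+1)g\psi\big)-(2i^2+2i)g\tau\\&\ge f_{i+1}+(i+1)g\psi-(2i^2+3i+1)g\tau,\end{aligned}$$
and $2i^2+3i+1\le2(i+1)^2$.

Finally take $H=(4C_2n)^{1/\alpha}$, so that $2n\tau=1/2$, and evaluate at $x=0$ with $i=n$. We obtain
$$e_n\ge ng/2\ge c\,n^{1-1/\alpha}\Phi(n^{1/\alpha}).$$
By (8), this gives the first column. $\square$
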